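\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\Acal{\mathcal{A}}
\def\Rbb{\mathbb{R}}

\begin{document}

\title{A Short Proof of McConville's Theorem on Biclosed Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
McConville proved that the biclosed subsets of a simplicial or supersolvable real hyperplane arrangement are the separation sets of its chambers. His proof treats the two families by different methods. We give one short argument for both. It uses a single observation about lines in the plane to delete chambers one at a time, until only the desired chamber remains.
\end{abstract}

\section{Introduction}

For each pair $i<j$ in $\{1,\ldots,n\}$, choose one of the inequalities $x_i<x_j$ and $x_i>x_j$. The chosen inequalities have a common solution unless three of them form a cycle. In other words, one can decide whether a set of pairs is the inversion set of a permutation by looking at three indices at a time.

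This test makes sense for any finite arrangement $\Acal$ of linear hyperplanes in $\Rbb^n$. Fix a \emph{fundamental chamber} $c_0$. The \emph{separation set} $S(c)$ of a chamber $c$ consists of the hyperplanes that have $c$ and $c_0$ on opposite sides. In a subarrangement, separation sets are measured from the chamber containing $c_0$. A set $I\subseteq\Acal$ is \emph{separable} if it is the separation set of a chamber, and \emph{biclosed} if $I\cap\Acal'$ is separable in $\Acal'$ for each subarrangement $\Acal'$ of rank 2. The two notions have long been known to agree for finite reflection arrangements; see \cite[Remark 2.3]{HL} for the history. The main theorem of McConville's paper \cite{McC} extends this to two wider families.

\begin{theorem}[\cite{McC}, Theorem 1.1]\label{thm_main}
Suppose that $\Acal$ is simplicial or supersolvable. For any choice of fundamental chamber, a subset of $\Acal$ is biclosed if and only if it is separable.
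\end{theorem}

McConville gives a separate proof for each family. In the simplicial case, he shows by induction on the depth of a hyperplane that the walls of a chamber generate $\Acal$ under a rank 2 closure operator, and he combines this with a lemma on changing the fundamental chamber \cite[Lemma 3.3, Proposition 5.3, Theorem 5.4]{McC}. Related material is surveyed in \cite{Rea}. In the supersolvable case, he takes $c_0$ incident to a modular flag and studies the linearly ordered fibers of a map of chamber posets \cite[Theorem 6.4]{McC}. Other choices of $c_0$ then need the same lemma.

Barkley and Speyer \cite{BS} call an arrangement \emph{clean} if its biclosed sets are separable. Using twisted intersection numbers, Yoshinaga proved that real $K(\pi,1)$ arrangements are clean \cite[Theorem 5.1]{Yos}. This gives a second proof of Theorem \ref{thm_main}, which rests on the $K(\pi,1)$ theorems for simplicial \cite{Del} and supersolvable \cite{FR,Ter} arrangements. Denham, Dorpalen-Barry, and Proudfoot \cite{DDP} showed that an arrangement is clean exactly when its Varchenko--Gelfand algebra is quadratic.

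We obtain both cases of Theorem \ref{thm_main} from one elementary statement. For a subspace $Y$, let $\Acal_Y$ be the set of hyperplanes of $\Acal$ that contain $Y$.

\begin{theorem}\label{thm_extension}
Let $\Acal$ be an arrangement and $Y$ a linear subspace with the following property.
\begin{itemize}
\item[$(*)$] If $H$ and $H'$ are distinct walls of a chamber $c$, then $c$ is incident to $H\cap H'$ or some hyperplane of $\Acal_Y$ contains $H\cap H'$.
\end{itemize}
If $I\subseteq\Acal$ is biclosed and $I\cap\Acal_Y$ is separable in $\Acal_Y$, then $I$ is separable in $\Acal$.
\end{theorem}

The first alternative in $(*)$ always holds in a simplicial arrangement, and the second holds at each step of a modular flag. Our proof needs no closure operator, depth function, chamber poset, or change of fundamental chamber, and it uses none of the results cited above.

Several of the ingredients are borrowed. The symmetric difference $I\vartriangle S(c)$, the chambers around a face of codimension 2, and the hyperplane $(H\cap H')+Y$ all occur in \cite{McC}. Walks toward a prescribed side of each hyperplane are the flows of \cite[Section 2]{Yos}. Our deletion argument is a form of Newman's diamond lemma \cite{New}, close to the version of Winkler and Buchberger \cite{WB}. For simplicial arrangements it parallels a theorem of Joswig, Kaibel, and K\"orner \cite[Theorem 5]{JKK}: an acyclic orientation of the graph of a simple polytope has a unique sink if every 2-face does. Our contribution is to notice that Lemma \ref{lem_two_errors} lets this one argument handle both families.

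Section \ref{sec_graphs} fixes notation. We prove Theorem \ref{thm_extension} in Section \ref{sec_biclosed} and deduce Theorem \ref{thm_main} in Section \ref{sec_families}.

\section{Chamber Graphs}\label{sec_graphs}

The \emph{chambers} of $\Acal$ are the components of the complement of its hyperplanes. They are open convex cones. Write $S(c,d)$ for the set of hyperplanes separating the chambers $c$ and $d$. If $S(c,d)=\{H\}$, then $H$ is a \emph{wall} of $c$, and $d$ is the \emph{neighbor} of $c$ across $H$. Thus the walls of $c$ are the spans of its facets. Paths and connectedness refer to the graph in which each chamber is joined to its neighbors. A chamber $c$ is \emph{incident} to an intersection $X$ of hyperplanes if $\overline{c}\cap X$ spans $X$.

We use three familiar facts. In the last two, $H$ and $H'$ are distinct walls of a chamber $c$, and $X=H\cap H'$; see Figure \ref{fig_wedges}.

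\begin{itemize}
\item[(G1)] The chambers of $\Acal$ inside one chamber of a subarrangement form a connected set.
\item[(G2)] The chambers of $\Acal_X$ are wedges around $X$. The wedge containing $c$ is the intersection of two half-spaces, bounded by $H$ and $H'$.
\item[(G3)] If $c$ is incident to $X$, then its neighbors across $H$ and $H'$ are joined by a path of chambers $e\neq c$ with $S(c,e)\subseteq\Acal_X$.
\end{itemize}

For (G1), follow a generic line segment. For (G2), view $\Acal_X$ as a set of lines in the plane $\Rbb^n/X$, and note that $H$ and $H'$ remain walls when other hyperplanes are removed. For (G3), take a small ball about a generic point of $\overline{c}\cap X$. It misses the hyperplanes outside $\Acal_X$, so it meets exactly one chamber of $\Acal$ in each wedge. These chambers form a cycle through $c$, and removing $c$ leaves the required path.

\begin{figure}[ht]
\centering
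\begin{tikzpicture}[scale=.85]
  \draw (180:2.4) -- (0:2.4);
  \draw (60:2.4) -- (240:2.4) node[below]{$H$};
  \draw (120:2.4) -- (300:2.4) node[below]{$H'$};
  \fill (0,0) circle (2pt);
  \node at (30:.6) {$X$};
  \node at (270:1.5) {$c$};
  \node at (212:1.5) {$d$};
  \node at (328:1.5) {$d'$};
  \draw[dashed,thick] (198:1.5) arc (198:-18:1.5);
\end{tikzpicture}
\caption{\label{fig_wedges}\scriptsize The wedges around $X$, and the path of (G3) between two neighbors $d,d'$ of $c$.}
\end{figure}

\section{Biclosed Sets}\label{sec_biclosed}

Fix a biclosed set $I\subseteq\Acal$. The \emph{errors} of a chamber $c$ are the elements of the symmetric difference
$$E(c)=I\vartriangle S(c).$$
We are looking for a chamber with no errors. Crossing a hyperplane changes whether that hyperplane is an error, and changes nothing else:
\begin{equation}\label{eq_cross}
E(d)=E(c)\vartriangle S(c,d).
\end{equation}
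If a chamber $g$ of a subarrangement $\Acal'$ has separation set $I\cap\Acal'$, then the errors of $c$ in $\Acal'$ are the hyperplanes of $\Acal'$ that separate $c$ from $g$.

\begin{lemma}\label{lem_two_errors}
If two distinct walls $H,H'$ of a chamber $c$ are errors of $c$, then so is every hyperplane of $\Acal$ containing $X=H\cap H'$.
\end{lemma}

\begin{proof}
Since $I$ is biclosed, some wedge $g$ of $\Acal_X$ has separation set $I\cap\Acal_X$. Both $H$ and $H'$ separate $c$ from $g$. By (G2), $g$ is opposite to the wedge containing $c$, so every hyperplane of $\Acal_X$ separates $c$ from $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_extension}]
Let $g$ be the chamber of $\Acal_Y$ with separation set $I\cap\Acal_Y$. Let $R$ be the set of chambers of $\Acal$ inside $g$, that is, the chambers with no error in $\Acal_Y$. This nonempty set has three properties.
\begin{itemize}
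\item[(R1)] $R$ is connected.
\item[(R2)] If $c\in R$ and $e$ is a chamber with $E(e)\subsetneq E(c)$, then $e\in R$.
\item[(R3)] No hyperplane is an error of every chamber in $R$.
\end{itemize}
The first is (G1), and the second is clear. For the third, we need only consider a hyperplane $H\notin\Acal_Y$. Since $g+Y=g$, there are chambers of $R$ on both sides of $H$, and $H$ is an error on only one side.

As long as $R$ has more than one element, delete from it a chamber $c$ with the most errors. We claim that each deletion preserves (R1)--(R3). The last remaining chamber then has no errors by (R3), so its separation set is $I$.

Property (R2) is preserved by the choice of $c$. By that choice and \eqref{eq_cross}, any neighbor $d\in R$ of $c$ lies across a wall that is an error of $c$, and so $E(d)\subsetneq E(c)$. Such a neighbor exists by (R1). An error common to all chambers of $R-\{c\}$ would therefore be an error of $c$ too, so (R3) is preserved.

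For (R1), it suffices to join any two distinct neighbors $d,d'\in R$ of $c$ by a path in $R-\{c\}$. Say they lie across $H$ and $H'$, and put $X=H\cap H'$. Both walls are errors of $c$, so $\Acal_X\subseteq E(c)$ by Lemma \ref{lem_two_errors}. As $c$ has no error in $\Acal_Y$, no hyperplane of $\Acal_Y$ contains $X$. Hence $c$ is incident to $X$ by $(*)$. Now (G3) joins $d$ to $d'$ by a path of chambers $e\neq c$ with $S(c,e)\subseteq\Acal_X\subseteq E(c)$. Each of them has $E(e)\subsetneq E(c)$ by \eqref{eq_cross}, and so lies in $R$ by (R2).
\end{proof}

\section{Simplicial and Supersolvable Arrangements}\label{sec_families}

We call $\Acal$ \emph{simplicial} when its chambers, taken modulo the intersection of all its hyperplanes, are simplicial cones. Let $L(\Acal)$ be the set of intersections of hyperplanes of $\Acal$, including $\Rbb^n$. An element $Y\in L(\Acal)$ is \emph{modular} if $X+Y\in L(\Acal)$ for every $X\in L(\Acal)$. We call $\Acal$ \emph{supersolvable} when it has a \emph{modular flag}, meaning a chain
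$$\Rbb^n=Y_0\supset Y_1\supset\cdots\supset Y_r=\bigcap_{H\in\Acal}H$$
of modular elements in which $Y_i$ has codimension $i$.

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $I=S(c)$ and $\Acal'\subseteq\Acal$, then $I\cap\Acal'$ is the separation set of the chamber of $\Acal'$ containing $c$. Thus separable sets are biclosed. For the converse, let $I$ be biclosed.

Suppose $\Acal$ is simplicial. Any two facets of a simplicial cone share a face of codimension 2, so $(*)$ holds with $Y=\Rbb^n$. Here $\Acal_Y$ is empty, so $I\cap\Acal_Y$ is trivially separable. By Theorem \ref{thm_extension}, $I$ is separable.

Suppose $\Acal$ is supersolvable, and put $\Acal_i=\Acal_{Y_i}$ for a modular flag as above. We check $(*)$ for the arrangement $\Acal_i$ and the subspace $Y_{i-1}$. Let $X$ be the intersection of two distinct hyperplanes of $\Acal_i$. Since $X$ contains $Y_i$, which has codimension 1 in $Y_{i-1}$, we have
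$$\dim(X+Y_{i-1})\leq\dim X+1<n.$$
By modularity, this proper subspace lies in a hyperplane of $\Acal$. That hyperplane belongs to $\Acal_{i-1}$ and contains $X$, which proves $(*)$. The set $I\cap\Acal_i$ is biclosed in $\Acal_i$. Starting from $\Acal_0=\emptyset$, Theorem \ref{thm_extension} therefore shows in turn that $I\cap\Acal_i$ is separable in $\Acal_i$ for $i=1,\ldots,r$. As $\Acal_r=\Acal$, the set $I$ is separable.
\end{proof}

Theorem \ref{thm_extension} also applies when both alternatives in $(*)$ are needed. Consider an affine arrangement in which any two facets of a region are parallel or share a face of codimension 2. Its cone satisfies $(*)$ with $Y$ the hyperplane at infinity. Both subsets of $\Acal_Y=\{Y\}$ are separable, so the cone is clean.

One example consists of the fifteen lines $x=k$, $y=k$, and $x+y=k$ for $k\in\{-2,\ldots,2\}$, whose regions are triangles, parallelograms, half-strips, and sectors. Its cone is not simplicial, because the square $1<x,y<2$ is a region. Nor is it supersolvable, because no intersection point in the projective plane is joined to all the others by lines of the arrangement.

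\end{document}
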